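\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\s{\subseteq}
\def\bks{\setminus}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}

\begin{document}
\title[Counting antichains in posets of singular cofinality]{Counting antichains in partially ordered sets of singular cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda>\cf(\lambda)=\kappa$. Rinot proved that if $\cov(\lambda,\mu,\kappa,2)=\lambda$ for some $\mu<\lambda$, then every poset of cofinality $\lambda$ has at least $\lambda^\kappa$ antichains of size $\kappa$.

We give a short, self-contained proof of this theorem. After fewer than $\lambda$ points and everything below them have been discarded, an antichain can be built in increasing order along a fixed well-ordering, with $\lambda$ choices at each of $\kappa$ steps. This makes the theory of antichain sequences, on which the original count rests, unnecessary.
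\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $\langle P,\le\rangle$ be a poset and $A\s P$. We write $\underline A$ for the set of points lying below some member of $A$, and $\overline A$ for the set of points lying above some member of $A$. Both sets include $A$. The \emph{external cofinality} $\cf_P(A)$ is the least size of a set $B\s P$ with $A\s\underline B$, and the \emph{cofinality} of the poset is $\cf(P):=\cf_P(P)$. An \emph{antichain} is a set of pairwise incomparable points.

By a theorem of Pouzet, a poset of singular cofinality has an infinite antichain. The expected size of such an antichain is the subject of the following conjecture.

\begin{conj}[Milner--Sauer \cite{MiSa}]
Every poset of singular cofinality $\lambda$ has an antichain of size $\cf(\lambda)$.
\end{conj}

Let $\lambda>\cf(\lambda)=\kappa$. The conjecture was verified by Milner and Prikry \cite{MiPr} when $\mu^{<\kappa}<\lambda$ for all $\mu<\lambda$, and by Milner and Pouzet \cite{MiPo} when $\lambda^{<\kappa}=\lambda$. As many as $\lambda^\kappa$ antichains were found by Hajnal and Sauer \cite{HaSa} for strong limit $\lambda$, and by Milner and Pouzet and by Gorelic \cite{Go} for $\lambda^{<\kappa}=\lambda$. Rinot \cite{Ri06} weakened the assumption to $\cf([\lambda]^{<\kappa},\s)=\lambda$, under which Magidor independently obtained one antichain. We take this history from \cite{Ri07}, whose main result goes further:

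\begin{theorem}[Rinot \cite{Ri07}]\label{main}
Suppose that $\lambda>\cf(\lambda)=\kappa$, and that $\cov(\lambda,\mu,\kappa,2)=\lambda$ for some cardinal $\mu<\lambda$.\footnote{The covering number is recalled in Definition \ref{covdef}.}

Then every poset of cofinality $\lambda$ has at least $\lambda^\kappa$ antichains of size~$\kappa$.
\end{theorem}

For related results, see \cite{RiAs,RiTop}. Our purpose is to give a simpler proof of Theorem \ref{main}.

The proof in \cite{Ri07} has two halves. The first finds a so-called stable subset by iterating a diagonalization of length $\kappa$ for $\mu$ steps. This yields one antichain. The second half passes from a stable subset to a subset in which all upper cones have external cofinality below $\lambda$, and from there to an antichain sequence. It uses two further recursive constructions and a lemma of Hajnal and Sauer. The transversals of the antichain sequence are then counted by an infinite product of cardinals.

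The main simplification here is that the second half can be dropped. The construction of one antichain already allows $\lambda$ choices at every step. If the points are chosen in increasing order along a well-ordering of type $\lambda$, then different choices give different sets.

For the first half we keep Rinot's strategy of deleting a set of small external cofinality. In particular, the choice of a point outside few small sets, and the contradiction obtained by injecting $\mu$ into a member of the covering family, come from \cite[Lemma 2.5 and Theorem 2.6]{Ri07}. However, we treat each cardinal below $\lambda$ on its own. The nested construction then becomes a greedy choice of points, in which singular cardinals play no role, followed by a union.\footnote{Our comparison and numbering refer to the arXiv version of \cite{Ri07}. Counting the branches of a tree of choices is a standard device. We have not consulted the full texts of the other papers cited, and claim no priority for the device itself.}

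\subsection{Notation}
The letters $\lambda,\kappa,\mu,\theta$ stand for cardinals. The collections of subsets of $A$ of size less than $\mu$, and of size at most $\mu$, are $[A]^{<\mu}$ and $[A]^{\le\mu}$. We use freely three immediate properties of external cofinality: it is monotone, $\cf_P(\underline B)\le|B|$, and $\cf_P(\bigcup_i S_i)\le\sum_i\cf_P(S_i)$.

\subsection{Organization of this paper}
Section 2 contains the entire proof of Theorem \ref{main}, and quotes no earlier result.

Section 3 is a supplement, not needed for that theorem. It shows that the antichain sequence obtained in \cite{Ri07} can also be recovered by one recursion.

\section{Existence of many antichains}

\begin{lemma}\label{greedy}
Suppose that $\langle P,\le\rangle$ is a poset, $\theta<\cf(P)$ is infinite, and $\mathcal A\s[P]^{<\mu}$ has size at most $\theta$.

Then there is $Y\in[P]^{\le\mu}$ such that $\cf_P\big(P\bks\overline{A\bks\underline Y}\big)>\theta$ for all $A\in\mathcal A$.
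\end{lemma}
\begin{proof}
We choose points $y_\xi$ by recursion on $\xi<\mu$. At stage $\xi$, let $D_\xi:=\underline{\{y_\eta\mid\eta<\xi\}}$ and consider the sets
$$P\bks\overline{A\bks D_\xi}\qquad(A\in\mathcal A).$$
Those of external cofinality at most $\theta$ do not cover $P$, because $\theta\cdot\theta<\cf(P)$. Let $y_\xi$ be a point in none of them. Finally, put $Y:=\{y_\xi\mid\xi<\mu\}$.

Suppose that the conclusion fails for some $A\in\mathcal A$. For every $\xi<\mu$, the set $P\bks\overline{A\bks D_\xi}$ is contained in $P\bks\overline{A\bks\underline Y}$, so it was avoided at stage $\xi$. That is, $y_\xi$ lies above some $a_\xi\in A\bks D_\xi$. For $\eta<\xi$ we have $a_\eta\in D_\xi$, so $a_\eta\ne a_\xi$. Thus $|A|\ge\mu$, a contradiction.
\end{proof}

\begin{defn}[Shelah \cite{Sh}]\label{covdef}
For infinite cardinals $\kappa\le\mu\le\lambda$, the number $\cov(\lambda,\mu,\kappa,2)$ is the least size of a family $\mathcal A\s[\lambda]^{<\mu}$ such that every member of $[\lambda]^{<\kappa}$ is contained in a member of $\mathcal A$.
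\end{defn}

\begin{cor}\label{delete}
Let $\lambda,\kappa,\mu$ be as in Theorem \ref{main}, and let $\langle P,\le\rangle$ be a poset with $|P|=\cf(P)=\lambda$.

Then there is $Y\in[P]^{<\lambda}$ such that
\begin{equation}\tag{$*$}
\cf_P(P\bks\overline X)=\lambda\quad\text{for all }X\in[P\bks\underline Y]^{<\kappa}.
\end{equation}
\end{cor}
\begin{proof}
Fix $\{A_i\mid i<\lambda\}\s[P]^{<\mu}$ such that every member of $[P]^{<\kappa}$ is contained in some $A_i$. Fix also an increasing sequence of cardinals $\langle\lambda_\alpha\mid\alpha<\kappa\rangle$ with $\lambda_0\ge\kappa$ and limit $\lambda$. Let $Y_\alpha$ be given by Lemma \ref{greedy} for $\theta=\lambda_\alpha$ and $\mathcal A=\{A_i\mid i<\lambda_\alpha\}$. Then $Y:=\bigcup_{\alpha<\kappa}Y_\alpha$ has size at most $\mu\cdot\kappa<\lambda$.

Given $X\in[P\bks\underline Y]^{<\kappa}$, take $i$ with $X\s A_i$. For every $\alpha$ we have $X\s A_i\bks\underline{Y_\alpha}$. Hence $\cf_P(P\bks\overline X)>\lambda_\alpha$ whenever $\lambda_\alpha>i$, and $(*)$ follows.
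\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A cofinal subset of a poset has the same cofinality as the poset, so it suffices to treat $P$ with $|P|=\cf(P)=\lambda$. Take $Y$ from Corollary \ref{delete}, and fix a well-ordering $\preceq$ of $P$ of type $\lambda$. For $X\in[P\bks\underline Y]^{<\kappa}$, let
$$Z_X:=\{z\in P\mid\exists x\in X\,(z\preceq x)\},\qquad
E_X:=P\bks\big(\overline X\cup\underline{Y\cup Z_X}\big).$$
Every point of $E_X$ lies outside $\underline Y$, is incomparable with all points of $X$, and comes after all of them in the well-ordering. Since $|X|<\cf(\lambda)$, we have $|Y\cup Z_X|<\lambda$. But $P\bks\overline X\s\underline{E_X\cup Y\cup Z_X}$, so $(*)$ gives $|E_X|=\lambda$.

Given $f:\kappa\to\lambda$, define by recursion on $\alpha<\kappa$:
$$x^f_\alpha:=\text{the $f(\alpha)$-th element, under $\preceq$, of }E_{\{x^f_\beta\mid\beta<\alpha\}}.$$
Then $\langle x^f_\alpha\mid\alpha<\kappa\rangle$ is the $\prec$-increasing enumeration of an antichain of size $\kappa$. If $f$ and $g$ first differ at $\alpha$, then their sequences agree below $\alpha$ and differ at $\alpha$. A set has only one increasing enumeration, so the $\lambda^\kappa$ functions give pairwise distinct antichains.
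\end{proof}

\section{Antichain sequences}

\begin{defn}[Hajnal--Sauer \cite{HaSa}]
An \emph{antichain sequence} of length $\kappa$ in $P$ is a sequence $\langle B_\alpha\mid\alpha<\kappa\rangle$ of pairwise disjoint subsets of $P$, of non-decreasing sizes, such that points from different terms are incomparable. Its \emph{cofinality} is $\cf_P(\bigcup_{\alpha<\kappa}B_\alpha)$.
\end{defn}

The proof below merges the two constructions of \cite[Theorem 3.4]{Ri07}, by deciding at each step which of them to follow.

\begin{theorem}[{Rinot \cite[Corollary 3.5]{Ri07}}]
Let $\lambda,\kappa,\mu$ be as in Theorem \ref{main}.

Then every poset $P$ of cofinality $\lambda$ has an antichain sequence of length $\kappa$ and cofinality $\lambda$.
\end{theorem}
\begin{proof}
A subset of a cofinal set $C\s P$ has the same external cofinality in $C$ as in $P$, so we may assume that $|P|=\lambda$. Take $Y$ and $\langle\lambda_\alpha\mid\alpha<\kappa\rangle$ from Corollary \ref{delete} and its proof. Call $S\s P$ \emph{small} if $\cf_P(S)<\lambda$. A union of fewer than $\kappa$ small sets is small.

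We choose $x_\alpha\in P\bks\underline Y$ and $B_\alpha\in[P]^{<\lambda}$ by recursion on $\alpha<\kappa$. Writing
$$R_\alpha:=P\bks\Big(\underline Y\cup\bigcup_{\beta<\alpha}(\underline{B_\beta}\cup\overline{B_\beta})\Big),\qquad
\theta_\alpha:=\lambda_\alpha+\sum_{\beta<\alpha}|B_\beta|<\lambda,$$
we require:
\begin{itemize}
\item[(i)] $B_\alpha\s R_\alpha$ and $\cf_P(B_\alpha)>\theta_\alpha$;
\item[(ii)] $S_\alpha:=(R_\alpha\cap\overline{B_\alpha})\bks\overline{\{x_\alpha\}}$ is small.
\end{itemize}
By (i), the sets $B_\alpha$ will form the desired sequence.

At stage $\alpha$, put $X:=\{x_\beta\mid\beta<\alpha\}$. Considering the first $\beta$, if any, for which a given point lies in $\underline{B_\beta}\cup\overline{B_\beta}$, we see that
$$P\bks\overline X\s R_\alpha\cup\underline Y\cup\bigcup_{\beta<\alpha}(\underline{B_\beta}\cup S_\beta).$$
So $\cf_P(R_\alpha)=\lambda$, by $(*)$ and (ii).

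If some $x\in R_\alpha$ satisfies $\cf_P(R_\alpha\cap\overline{\{x\}})>\theta_\alpha$, let $x_\alpha$ be such a point and put $T:=R_\alpha\cap\overline{\{x_\alpha\}}$. Otherwise, let $x_\alpha\in R_\alpha$ be arbitrary and put $T:=R_\alpha$. In both cases $\cf_P(T)>\theta_\alpha\ge\kappa$. Write $T$ as a union of $\kappa$ sets of size less than $\lambda$. One of them has external cofinality greater than $\theta_\alpha$, and we take it as $B_\alpha$. This gives (i). As for (ii), in the first case $S_\alpha$ is empty, and in the second $\cf_P(S_\alpha)\le|B_\alpha|\cdot\theta_\alpha<\lambda$.
\end{proof}

\end{document}
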